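\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\Pb{\mathbb{P}}
\newcommand\DD{\mathfrak{D}}
\newcommand\ee{\mathrm{e}}
\newcommand\dd{\mathrm{d}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Degeneracy in Random Subgraphs of Graphs of Large Minimum Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The degeneracy of a graph is the largest minimum degree of any of its subgraphs. Bukh, Krivelevich and Narayanan asked how small the degeneracy can typically be after each edge of a graph of minimum degree $k$ is deleted independently with probability $1/2$. They showed that the answer lies between $k/4-o(k)$ and $k/3+o(k)$. In this paper we prove that the answer is $(\alpha^*+o(1))k$, where $\alpha^*$ is the value of a deterministic variational problem over kernels with finitely many types. The problem compares the large deviation cost of starting a peeling cascade with the cost of blocking it. We further prove that $0.268\le\alpha^*\le0.29$, so neither of the earlier bounds is the truth. The formula holds for every retention probability $p\in(0,1)$, it is attained by regular graphs, and its value always lies strictly between $p/2$ and $p/(1+p)$.
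\end{abstract}

\section{Introduction}

\textit{Peeling} is the process in which vertices of degree less than a threshold $t$ are removed from a graph for as long as this is possible. The vertices that remain form the $t$-core, and the largest integer $t$ for which some remain is the \textit{degeneracy}. The degeneracy plus one is the colouring number, which bounds the number of colours needed by the greedy algorithm. Since every removal may cause further removals, peeling is a form of bootstrap percolation (\cite{CLR}).

The core of the Erd\H{o}s--R\'enyi graph was determined in \cite{PSW}, and that of random graphs with given degrees in \cite{JL}. Inhomogeneous random graphs were treated in \cite{Riordan} and percolated dense graphs in \cite{BCZ}. In \cite{DL}, bootstrap percolation is analysed for general continuous kernels by enclosing the process between two processes with finitely many types. Less is known about the random subgraph $G_p$ of an \textit{arbitrary} host graph $G$. Its components are studied in \cite{CMW}, and its chromatic and fractional chromatic numbers in \cite{Shinkar} and \cite{MW}.

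The degeneracy of $G_p$ is the subject of \cite[Problem~1.3]{BKN}. That problem asks for the asymptotics of the largest $\DD(k)$ such that, for every graph $G$ of minimum degree at least $k$, the colouring number of $G_{1/2}$ is at least $\DD(k)$ with probability at least $1/2$. The complete graph suggests the answer $k/2$, but it is shown there that
\begin{equation}\label{eq:old}
k/4-o(k)\le\DD(k)\le k/3+o(k).
\end{equation}
The lower bound comes from counting edges. The upper bound uses a host so large that a very unlikely local event occurs somewhere and starts a cascade. The same paper constructs hosts in which the $(1/4+\eps)k$-core contains only a fraction $\exp(-\Omega(k^2))$ of the vertices, so a better lower bound has to detect extremely small cores. To our knowledge, neither bound in \eqref{eq:old} has been improved, and it was not known whether $\DD(k)/k$ converges.

In this paper we prove that $\DD(k)/k$ converges, give a variational formula for the limit $\alpha^*$, and show that $0.268\le\alpha^*\le0.29$. The mechanism is a competition between two rare events. A piece of the host may \textit{ignite}, that is, be peeled away entirely. It may also be \textit{blocked}, that is, retain so many edges that it contains a core. A host with enough pieces for one of them to ignite will also have a blocked piece, unless blocking is the less likely event. We show that this is the only obstruction.

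Our method takes the kernel viewpoint from \cite{DL} and resembles that paper in two respects: a cascade on a general structure is controlled from both sides by kernels with a finite but unbounded number of types, and the small remainder of the process is treated separately. No theorem of that paper applies here, because our degrees grow and the outcome is decided by large deviations. From \cite{BKN} we take the use of many potential seeds, and we adapt their gadget consisting of a path of blocks with two entrances. Stopping a cascade when one of its components first passes a given scale is an idea of \cite{AL}. Rare outbreaks and rare uninfected islands also appear in \cite{FRS}, for random geometric graphs, and the entropy cost of a kernel is that of \cite{CV}.

The paper has the following structure. Section~\ref{sec:model} defines the variational problem and states the results. Section~\ref{sec:proofs} explains the strategy and proves the results for general $p$. Section~\ref{sec:app} derives the numerical bounds for $p=1/2$. Appendix~\ref{sec:host} constructs host graphs from finite kernels, and Appendix~\ref{sec:aux} proves the auxiliary results.

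\section{Model and results}\label{sec:model}

{\em Random graph model:}
Fix $p\in(0,1)$. For a finite graph $G$, let $G_p$ be the random subgraph in which each edge is retained independently with probability $p$. We say that a graph \textit{has a $t$-core} if it has a non-empty subgraph of minimum degree at least $t$. It has no $t$-core if and only if its vertices can be ordered so that each has fewer than $t$ later neighbours. Let $\DD_p(k)$ be the largest integer $D$ such that, for every $G$ of minimum degree at least $k$, the colouring number of $G_p$ is at least $D$ with probability at least $1/2$. Thus $\DD=\DD_{1/2}$. All asymptotic notation refers to $k\to\infty$.

{\em Kernels:}
A \textit{kernel} $\kappa$ consists of a finite ordered set of types $[L]=\{1,\dots,L\}$, masses $m_i>0$, and symmetric edge masses $e_{ij}\ge0$ with $e_{ii}=0$. The associated step function is $e_{ij}/(m_im_j)$. For $x\in[0,1]^L$ we put
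\[
\deg_i(x):=\frac1{m_i}\sum_{j}e_{ij}x_j,
\]
and we require that $\deg_i(\mathbf 1)\le1$ for all $i$. The \textit{total mass} of $\kappa$ and the \textit{back-degree} of type $i$ are
\[
|\kappa|:=\sum_i m_i,\qquad \beta_i:=\frac1{m_i}\sum_{j<i}e_{ij}.
\]
One should think of a piece of a $k$-regular host, listed in the order in which it is to be peeled. A vertex of type $i$ has $\beta_ik$ earlier neighbours. Its other $(1-\beta_i)k$ neighbours come later or lie outside the piece.

{\em Rate functions:}
Let $I(u):=u\log\frac up+(1-u)\log\frac{1-u}{1-p}$ for $u\in[0,1]$. For $\alpha\in(0,1)$ define
\[
f_\alpha(y):=\begin{cases}0,&0\le y\le\alpha/p,\\ yI(\alpha/y),&y>\alpha/p,\end{cases}
\qquad
g_\alpha(y):=\begin{cases}yI(\alpha/y),&\alpha\le y<\alpha/p,\\ 0,&y\ge\alpha/p.\end{cases}
\]
These are the exponential rates at which at most, respectively at least, $\alpha k$ out of $yk$ edges are retained. Both functions are convex, since $yI(\alpha/y)$ is convex and has its minimum $0$ at $y=\alpha/p$. Moreover, $f_\alpha(y)/y$ is non-decreasing in $y$ and non-increasing in $\alpha$.

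\subsection{Results}

\begin{definition}[Ignition and blocking]
The \textit{ignition cost} of a kernel $\kappa$ is
\[
A_\alpha(\kappa):=\sum_i m_if_\alpha(1-\beta_i).
\]
An \textit{$\alpha$-blockage} of $\kappa$ is a pair $(x,u)$, with $x\in[0,1]^L\setminus\{\mathbf 0\}$ and $u_{ij}=u_{ji}\in[p,1]$, such that
\[
\sum_j e_{ij}x_ju_{ij}\ge\alpha m_i\qquad\text{whenever }x_i>0.
\]
Its cost is $\sum_{i<j}e_{ij}x_ix_jI(u_{ij})$. The \textit{blocking cost} $B_\alpha(\kappa)$ is the infimum of the costs of all $\alpha$-blockages, with $\inf\emptyset=\infty$.
\end{definition}

In a blockage, $x_i$ is the fraction of type $i$ that belongs to a core, and $u_{ij}$ is the proportion of retained edges between the selected parts of types $i$ and $j$. If all masses and edge masses are multiplied by a constant, then so are $|\kappa|$, $A_\alpha$ and $B_\alpha$.

\begin{definition}[Critical constant]
We call $\alpha\in(0,1)$ \textit{attainable} if for every $\delta>0$ there is a kernel $\kappa$ with
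\[
A_\alpha(\kappa)<B_\alpha(\kappa)\qquad\text{and}\qquad A_\alpha(\kappa)\le\delta|\kappa|.
\]
Let $\alpha^*(p)$ be the infimum of the attainable numbers.
\end{definition}

Since $A_\alpha$ is non-increasing and $B_\alpha$ is non-decreasing in $\alpha$, every $\alpha\in(\alpha^*(p),1)$ is attainable. The kernel with a single type shows that $\alpha^*(p)\le p$.

\begin{theorem}[Asymptotic degeneracy]\label{thm:main}
Let $p,\alpha\in(0,1)$.
\begin{enumerate}
\item If $\alpha<\alpha^*(p)$, then $G_p$ has an $\alpha k$-core with probability $1-o(1)$, uniformly over all graphs $G$ of minimum degree at least $k$.
\item If $\alpha>\alpha^*(p)$, then for every large $k$ there is a $k$-regular graph $G$ such that $G_p$ has an $\alpha k$-core with probability $o(1)$.
\end{enumerate}
In particular, $\DD_p(k)=(\alpha^*(p)+o(1))k$.
\end{theorem}

\begin{theorem}[Bounds on the critical constant]\label{thm:bounds}
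The following hold.
\begin{enumerate}
\item For every $p\in(0,1)$ we have $p/2<\alpha^*(p)<p/(1+p)$.
\item We have $0.268\le\alpha^*(1/2)\le0.29$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} shows that the asymptotic answer does not change if the host is required to be regular, or if the probability $1/2$ in the definition of $\DD_p$ is replaced by another constant in $(0,1)$. We do not have a closed form for $\alpha^*(1/2)$, and we do not claim that either numerical bound is sharp.
\end{remark}

\section{Main proofs}\label{sec:proofs}

We now give the strategy and the proofs for Theorem~\ref{thm:main} and for the first part of Theorem~\ref{thm:bounds}. The proof of Theorem~\ref{thm:bounds} is deterministic and does not use Theorem~\ref{thm:main}.

\subsection{Asymptotic degeneracy}

We pass between graphs and kernels in both directions. For the lower bound, suppose that $G_p$ can be peeled completely. We stop the peeling when some component of the removed set first has a small ignition cost per vertex, and we regard this component as a kernel with one type for each vertex. Below $\alpha^*$, such a component is more likely to contain a core than to be peeled in the given way. Hence either the components are too few for any of them to be peeled, or they are so many that one of them contains a core. For the upper bound, we join many copies of one kernel so that the ignition of a single copy removes the whole graph.

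The first auxiliary result turns a blockage into an actual core. Its error term is uniform in the number of vertices, which may be far larger than $\ee^k$.

\begin{lemma}[Rounding]\label{lem:round}
Fix $0<\alpha<\alpha_1<1$ and $C>0$. Let $H$ be a graph with $s$ vertices and at most $Cks$ edges. Let $x\in[0,1]^{V(H)}\setminus\{\mathbf0\}$ and $u\in[p,1]^{E(H)}$ satisfy $\sum_{w\sim v}x_wu_{vw}\ge\alpha_1k$ whenever $x_v>0$. Then, uniformly in $H$, $x$ and $u$,
\[
\Pb(H_p\text{ has an $\alpha k$-core})\ge\exp\Big(-\sum_{vw\in E(H)}x_vx_wI(u_{vw})-o(ks)\Big).
\]
\end{lemma}

Fix $\alpha<\alpha_1<\alpha_2<\alpha^*(p)$. Since $\alpha_2$ is not attainable, there is $\delta>0$ such that for all kernels
\begin{equation}\label{eq:nonatt}
A_{\alpha_2}(\kappa)\le\delta|\kappa|\quad\Longrightarrow\quad B_{\alpha_2}(\kappa)\le A_{\alpha_2}(\kappa).
\end{equation}
We may take $\delta<f_\alpha(1)=I(\alpha)$. Put $C:=2/p$. In the next definition and the two lemmas after it, $G$ is a graph of minimum degree at least $k$ such that
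\begin{equation}\label{eq:sparse}
\text{every }S\subset V(G)\text{ spans at most }Ck|S|\text{ edges.}
\end{equation}

\begin{definition}[Witness]
A \textit{piece} is a pair $(S,\omega)$, where $G[S]$ is connected and $\omega$ is an acyclic orientation of $G[S]$. We direct all edges between $S$ and its complement out of $S$, write $kF_v$ for the out-degree of $v\in S$, and put
\[
\cost(S,\omega):=\sum_{v\in S}f_\alpha(F_v).
\]
The piece is \textit{realized} if each $v\in S$ has fewer than $\alpha k$ out-edges in $G_p$. It is a \textit{witness} if
\[
\delta(|S|-1)\le\cost(S,\omega)<\delta|S|.
\]
In that case $S$ is called a \textit{witness set}.
\end{definition}

The out-edges of different vertices form disjoint sets, so the Chernoff bound gives
\begin{equation}\label{eq:real}
\Pb\big((S,\omega)\text{ is realized}\big)\le\exp(-k\cost(S,\omega)).
\end{equation}

\begin{lemma}[Counting witnesses]\label{lem:count}
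There are constants $c,C'>0$, independent of $G$ and $k$, such that the following hold.
\begin{enumerate}
\item A set of $s$ vertices spans a graph with at most $(2Ck+1)^s$ acyclic orientations.
\item Every witness set has at least $ck$ vertices.
\item Every vertex lies in at most $(C'k)^s$ witness sets of size $s$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Witnesses are easily blocked]\label{lem:block}
Let $\eta:=(1-\alpha_1/\alpha_2)/3$. For $k$ large, uniformly in $G$, every witness set $S$ satisfies
\[
\Pb(G_p[S]\text{ has an $\alpha k$-core})\ge\exp\big(-(1-2\eta)\delta k|S|\big).
\]
\end{lemma}

The construction for the upper bound is contained in the following proposition, which is proved in Appendix~\ref{sec:host}.

\begin{proposition}[Hosts from kernels]\label{prop:host}
Let $\alpha_0>p/2$ be attainable, let $\alpha\in(\alpha_0,1)$, and let $0<\eps\le(\alpha-\alpha_0)/10$. For every large $k$ there is a graph $G$, with all degrees between $k$ and $(1+\eps+o(1))k$, such that $G_p$ has an $\alpha k$-core with probability at most $\exp(-\Omega(k^2))$.
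\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For part 1, we may pass to a component and assume that $G$ is connected. Let $n\ge k$ be its order. If a set $S$ violates \eqref{eq:sparse}, then with probability at least $1-\ee^{-k/4}$ the graph $G_p[S]$ has at least $k|S|$ edges, and therefore a $k$-core. So we assume \eqref{eq:sparse}. Let $M_s$ be the number of witness sets of size $s$.

Suppose first that $M_s\ge\exp((1-\eta)\delta ks)$ for some $s$. By Lemma~\ref{lem:count}, a greedy choice gives at least $M_s/(s(C'k)^s)$ pairwise disjoint witness sets of size $s$. These contain cores independently of each other. By Lemma~\ref{lem:block}, the probability that none of them does is at most
\[
\exp\Big(-\frac{\ee^{\eta\delta ks}}{s(C'k)^s}\Big)=o(1),
\]
uniformly in $s$.

Suppose now that $M_s<\exp((1-\eta)\delta ks)$ for all $s$. By \eqref{eq:real} and Lemma~\ref{lem:count}, the probability that some witness is realized is at most
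\[
\sum_{s\ge ck}M_s(2Ck+1)^s\ee^{-\delta k(s-1)}\le\ee^{\delta k}\sum_{s\ge ck}\big((2Ck+1)\ee^{-\eta\delta k}\big)^s=o(1).
\]
Likewise, the probability that some piece $(V(G),\omega)$ of cost at least $\delta n$ is realized is at most $((2Ck+1)\ee^{-\delta k})^n=o(1)$. It remains to show that one of these two events occurs if $G_p$ has no $\alpha k$-core.

In that case, order the vertices as $v_1,\dots,v_n$ so that each has fewer than $\alpha k$ later neighbours in $G_p$. Direct every edge of $G$ towards its later endpoint. Each component of each graph $G[\{v_1,\dots,v_t\}]$ is then a realized piece, and the numbers $F_v$ do not depend on $t$. If the second event fails, the piece $V(G)$ has cost less than $\delta n$. Hence there is a first $t$ at which some component $S$ has cost less than $\delta|S|$. This component contains $v_t$. The set $S\setminus\{v_t\}$ is a union of components at time $t-1$, each of which has cost at least $\delta$ times its size. So the cost of $S$ is at least $\delta(|S|-1)$, and $S$ carries a realized witness. This proves part 1.

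For part 2, choose $\alpha^*(p)<\alpha_0<\alpha'<\alpha$, and then $\eps>0$ with $10\eps\le\alpha'-\alpha_0$ and $\alpha'+2\eps\le\alpha$. We have $\alpha_0>p/2$ by Theorem~\ref{thm:bounds}. Apply Proposition~\ref{prop:host} with $\alpha'$ and $k':=\lceil k/(1+2\eps)\rceil$ in place of $\alpha$ and $k$. For large $k$, the resulting graph $G'$ has all degrees between $(1-2\eps)k$ and $k$. Take $2k$ disjoint copies of $G'$, and join the $2k$ copies of each vertex $v$ by a $(k-\deg_{G'}v)$-regular graph. This gives a $k$-regular graph $G$ in which each vertex meets at most $2\eps k$ new edges. An $\alpha k$-core in $G_p$ therefore yields an $\alpha'k'$-core in the random subgraph of one of the copies. This has probability at most $2k\exp(-\Omega(k^2))=o(1)$.
\end{proof}

\subsection{Bounds on the critical constant}

For $x\in[0,1]^L$, define the mass and the \textit{flux} of $x$ by
\[
|x|:=\sum_im_ix_i,\qquad \varphi(x):=\sum_im_ix_i(1-\deg_i(x))=|x|-\sum_{i,j}e_{ij}x_ix_j.
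\]
The flux is non-negative and measures the edges that leave $x$. Since $e_{ii}=0$, the degree $\deg_i(x)$ does not depend on $x_i$, and
\begin{equation}\label{eq:dflux}
\partial\varphi/\partial x_i=m_i(1-2\deg_i(x)).
\end{equation}
A part of a kernel with small flux and large minimum degree is cheap to block.

\begin{lemma}[Blocking along the boundary]\label{lem:flux}
Let $\alpha\le d<1$ and $\alpha<p$. If $x\ne\mathbf0$ and $\deg_i(x)\ge d$ for all $i\in\supp x$, then $B_\alpha(\kappa)\le\varphi(x)g_\alpha(d)/(1-d)$.
\end{lemma}

If blocking is expensive, the back-degrees must therefore be small on average until the flux has grown. Small back-degrees make ignition expensive. The next proposition quantifies this.

\begin{proposition}[Criterion for non-attainability]\label{prop:crit}
Let $p/2<\alpha\le d_1<\dots<d_n<1-\alpha/p$. Put $\Phi_0:=0$ and
\[
\Phi_j:=\frac{1-d_j}{g_\alpha(d_j)},\qquad q_j:=\frac{f_\alpha(1-d_j)}{1-2d_j}.
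\]
If $R:=\sum_{j=1}^n(\Phi_j-\Phi_{j-1})q_j>1$, then $\alpha$ is not attainable.
\end{proposition}

\begin{proof}
The hypotheses give $d_n<1/2<\alpha/p<1$. Hence the $\Phi_j$ are finite, and they increase with $j$ by convexity of $g_\alpha$. Let $\kappa$ be a kernel with $A:=A_\alpha(\kappa)<B_\alpha(\kappa)$. We have $A>0$, because $\beta_1=0$. Define $T_0:=0$ and
\[
T_j:=A\sum_{l\le j}\frac{\Phi_l-\Phi_{l-1}}{1-2d_l}.
\]
We show that $|\kappa|\le T_n$. This proves the proposition, since $T_n/A$ does not depend on $\kappa$.

By Lemma~\ref{lem:flux}, every $x\ne\mathbf0$ with $\varphi(x)\le A\Phi_l$ has a type $i\in\supp x$ with $\deg_i(x)<d_l$. In particular $\varphi(x)>0$ for all $x\neq\mathbf0$. We claim that
\begin{equation}\label{eq:peel}
\varphi(x)\le A\Phi_j\quad\Longrightarrow\quad|x|\le T_j.
\end{equation}
To see this, repeat the following step while $x\ne\mathbf0$. Let $l$ be such that $A\Phi_{l-1}<\varphi(x)\le A\Phi_l$, choose $i\in\supp x$ with $\deg_i(x)<d_l$, and decrease $x_i$ until $x_i=0$ or $\varphi(x)=A\Phi_{l-1}$. By \eqref{eq:dflux}, the flux falls by at least $1-2d_l$ per unit of mass removed. The procedure reaches $\mathbf0$ in at most $L+n$ steps, and the mass removed while the flux lies in the $l$-th interval is at most $T_l-T_{l-1}$. This gives \eqref{eq:peel}.

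Suppose that $|\kappa|>T_n$. Then $\varphi(\mathbf1)>A\Phi_n$ by \eqref{eq:peel}. Let $x(t)$, $0\le t\le|\kappa|$, be the path from $\mathbf0$ to $\mathbf1$ that fills the types one after another, in their order, with $|x(t)|=t$. Let $\beta(t)$ be the back-degree of the type being filled at time $t$, and put $\psi(\beta):=f_\alpha(1-\beta)$. Then
\[
\varphi(x(t))=\int_0^t(1-2\beta(s))\,\dd s,\qquad A=\int_0^{|\kappa|}\psi(\beta(s))\,\dd s.
\]
Let $t_j$ be the first time at which $\varphi(x(t))=A\Phi_j$. Then $0=t_0\le t_1\le\dots\le t_n$, and $t_j\le T_j$ by \eqref{eq:peel}.

The function $\psi$ is convex and non-negative, and $\psi(1/2)=0$. Write its tangent at $d_j$ as $a_j(1-2\beta)-b_j$. The value of this tangent at $1/2$ is $-b_j$, so convexity gives $b_1\ge\dots\ge b_n\ge0$. Summation by parts then yields $\sum_jb_j(t_j-t_{j-1})\le\sum_jb_j(T_j-T_{j-1})$. Bounding $\psi$ from below by the $j$-th tangent on $[t_{j-1},t_j]$, we obtain
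\begin{align*}
A&\ge\sum_j\big(a_jA(\Phi_j-\Phi_{j-1})-b_j(t_j-t_{j-1})\big)\\
&\ge\sum_j\big(a_j(1-2d_j)-b_j\big)(T_j-T_{j-1})=\sum_j\psi(d_j)(T_j-T_{j-1})=AR.
\end{align*}
This contradicts $R>1$.
\end{proof}

For upper bounds we use \textit{layered kernels}. Such a kernel has types $-\ell,\dots,L$ and prescribed back-degrees, with $\beta_{-\ell}=0$ and $\beta_j\in(0,1)$ for $j>-\ell$. Only consecutive types are joined, and the masses are determined by
\[
m_0=1,\qquad e_{j-1,j}=m_{j-1}(1-\beta_{j-1})=m_j\beta_j.
\]
All degrees are then at most $1$.

\begin{lemma}[Blocking a layered kernel]\label{lem:layer}
Let $(x,u)$ be an $\alpha$-blockage of a layered kernel, and let $J:=\max\supp x$. Then $\beta_J\ge\alpha$. Suppose that $a:=\alpha/\beta_J>p$. Let $0\le h\le aI(a)$, or let $p=1/2$ and $0\le h\le I(a)/a$. Then the cost of $(x,u)$ is at least
\begin{equation}\label{eq:layer}
m_{J-1}\,h\Big(\alpha-p\beta_{J-1}-\frac{h\beta_{J-1}}{8a}\Big).
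\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}, part 1]
For the lower bound we use Proposition~\ref{prop:crit} with $n=1$. At $\alpha=p/2$, the function $yI(\alpha/y)$ has a double zero at $y=1/2$ with positive second derivative. Hence $f_\alpha(1-d)/g_\alpha(d)\to1$ as $d\uparrow1/2$, and we can fix $d\in(p/2,1/2)$ with
\[
\frac{1-d}{1-2d}\cdot\frac{f_\alpha(1-d)}{g_\alpha(d)}>1.
\]
By continuity, this inequality and $\alpha\le d<1-\alpha/p$ also hold for some $\alpha>p/2$. That $\alpha$ is not attainable, so $\alpha^*(p)\ge\alpha>p/2$.

For the upper bound, let $\bar\alpha:=p/(1+p)$, so that $1-\bar\alpha/p=\bar\alpha<1/2$. For small $\sigma>0$ put $\alpha:=\bar\alpha-\sigma$. Consider the layered kernel with $\beta_j=\alpha-\sigma$ for $-\ell<j\le0$ and $\beta_j=1-\alpha/p$ for $j\ge1$. The types $j\ge1$ have no ignition cost, and their masses are at least $1$. The types $j\le0$ satisfy $m_j\le p^{|j|}$, and $f_\alpha(1-\alpha+\sigma)\to0$ as $\sigma\to0$. So $A_\alpha\to0$ as $\sigma\to0$ and $\ell\to\infty$, uniformly in $L$.

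Every blockage has $J\ge1$, and $a\to1$ as $\sigma\to0$. Since $I(1)=\log(1/p)>1-p$, we may take $h=1-p$ in Lemma~\ref{lem:layer}. This gives $B_\alpha\ge\frac12\bar\alpha(1-p)^2$ for small $\sigma$, uniformly in $\ell$ and $L$. Fix $\sigma$ and $\ell$ so that $A_\alpha$ is below this bound, and let $L\to\infty$. Then $A_\alpha$ stays fixed while $|\kappa|\to\infty$, so $\alpha$ is attainable.
\end{proof}

\section{Applications}\label{sec:app}

We now take $p=1/2$, the case of \cite{BKN}, and prove part 2 of Theorem~\ref{thm:bounds}. All the numbers below are values of elementary functions. They can be checked with the identities
\[
yI(\alpha/y)=y\log\frac2y+(y-\alpha)\log(y-\alpha)+\alpha\log\alpha,\qquad
I\Big(\frac{1+z}2\Big)=\sum_{i\ge1}\frac{z^{2i}}{2i(2i-1)}.
\]

\subsection{Lower bound}

We apply Proposition~\ref{prop:crit} with $\alpha=0.268$, so that $1-\alpha/p=0.464$, and with the following ten points.
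\begin{center}
\begin{tabular}{r|cccccccccc}
$d_j$&0.27&0.29&0.31&0.33&0.35&0.37&0.39&0.41&0.43&0.45\\\hline
$\Phi_j\ge$&4.16&5.76&7.50&9.66&12.4&16.3&21.7&29.9&43.1&66.4\\
$10^3q_j\ge$&56.7&51.2&45.6&39.6&33.4&27.0&20.4&13.7&7.2&1.7
\end{tabular}
\end{center}
Replacing each $q_j$ by its tabulated bound does not increase $R$. These bounds decrease in $j$, so summation by parts shows that we may then also replace each $\Phi_j$ by its tabulated bound. Therefore
\[
10^3R\ge235.8+81.9+79.3+85.5+91.5+105.3+110.1+112.3+95.0+39.6>1036.
\]
Hence $0.268$ is not attainable, and $\alpha^*(1/2)\ge0.268$.

\subsection{Upper bound}

Let $\alpha=0.29$, and consider the layered kernel with
\[
\beta_j=0.289\ \ (-\ell<j\le0),\qquad\beta_1=0.37,\qquad\beta_2=0.40,\qquad\beta_j=0.42\ \ (j\ge3).
\]
Its masses are $m_1=1.9216\ldots$, $m_2=3.0265\ldots$ and $m_3=4.3236\ldots$, and they increase from there on. The types $-\ell<j\le0$ have total mass at most $0.711/0.422<1.685$, and $m_{-\ell}\to0$ as $\ell\to\infty$. We have
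\[
f_\alpha(0.711)<0.01214,\qquad f_\alpha(0.63)<0.00199,\qquad f_\alpha(0.60)<0.00034,\qquad f_\alpha(0.58)=0.
\]
For a fixed large $\ell$ and every $L$, it follows that
\[
A_\alpha(\kappa)<1.685\cdot0.01214+1.922\cdot0.00199+3.027\cdot0.00034+m_{-\ell}f_\alpha(1)<0.0254.
\]
Since $0.289<\alpha$, every blockage has $J\ge1$. Lemma~\ref{lem:layer} gives the following bounds, where in each row $h\le I(a)/a$.
\begin{center}
\begin{tabular}{c|ccccc}
$J$&$a$&$h$&$\beta_{J-1}$&$m_{J-1}\ge$&\eqref{eq:layer} is at least\\\hline
$1$&$29/37$&0.218&0.289&1&0.0295\\
$2$&$29/40$&0.144&0.37&1.921&0.0264\\
$3$&$29/42$&0.107&0.40&3.026&0.0266\\
$\ge4$&$29/42$&0.107&0.42&4.323&0.0332
\end{tabular}
\end{center}
Thus $B_\alpha(\kappa)\ge0.0264>A_\alpha(\kappa)$ for every $L$, while $|\kappa|\to\infty$ as $L\to\infty$. Hence $0.29$ is attainable. This completes the proof of Theorem~\ref{thm:bounds}.\qed

\appendix

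\section{Host graphs built from a finite kernel}\label{sec:host}

In this section we prove Proposition~\ref{prop:host}. Choose a kernel $\kappa$, scaled to have $|\kappa|=1$, such that $A:=A_{\alpha_0}(\kappa)$ satisfies $A\le\eps^5/2$ and $A<B_{\alpha_0}(\kappa)$. Choose $\zeta\in(0,\eps^5/2]$ with $A+2\zeta\le B_{\alpha_0}(\kappa)$.

{\em The types:}
Let $r:=\lceil\eps^{-2}\rceil$. A \textit{module} consists of a copy of the types of $\kappa$, called \textit{seed types}, and of \textit{chain types} $z_1,\dots,z_r$, each of mass $2\eps$. We arrange $N\ge3$ modules in a cycle. In each module we place the following edge masses, adding them if a pair occurs twice:
\begin{enumerate}
\item[(a)] $e_{ij}$ between the seed types $i$ and $j$;
\item[(b)] $\eps$ between $z_j$ and $z_{j+1}$, for $1\le j<r$;
\item[(c)] $\eps m_i$ between the seed type $i$ and $z_1$;
\item[(d)] $\eps/r$ between $z_r$ and each chain type of the preceding module;
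\item[(e)] $m_i(1-\deg_i(\mathbf1))/r$ between the seed type $i$ and each of $z_1,\dots,z_r$.
\end{enumerate}
For types $t,t'$, let $d(t,t')$ be the edge mass between them divided by the mass of $t$. Every seed type has total degree $1+\eps$. Every chain type has two \textit{sides}, each of degree $1/2$:
\begin{itemize}
\item for $1<j<r$, the sides of $z_j$ lead to $z_{j-1}$ and to $z_{j+1}$;
\item the sides of $z_1$ lead to $z_2$ and, through (c), to the seed types;
\item the sides of $z_r$ lead to $z_{r-1}$ and, through (d), to the preceding chain.
\end{itemize}
Apart from its sides, a chain type has degree $1/(2r)$ from (d) in the next module, and degree at most $1/(2\eps r)$ from (e). This additional degree lies between $1/(2r)$ and $\eps$.

{\em The graph:}
Fix a constant $\Lambda$ so large that, for every pair of types, the edge mass divided by $\Lambda$ times the product of the two masses is at most $1$. Call this ratio the density of the pair. Set
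\[
N:=\big\lceil\exp\big((A+\zeta)\Lambda k^2\big)\big\rceil.
\]
Replace each type $t$ of mass $m$ by an independent set $V_t$ of $\lfloor\Lambda mk\rfloor$ vertices, called a \textit{block}. Join each pair of blocks of positive density by a bipartite graph with two properties. First, each vertex of $V_t$ has $(d(t,t')+o(1))k$ neighbours in $V_{t'}$, and vice versa. Second, if $X\subset V_t$ and $Y\subset V_{t'}$ occupy fractions $x$ and $y$ of their blocks, then
\begin{equation}\label{eq:quasi}
e_G(X,Y)=\big(d(t,t')xy+o(1)\big)k|V_t|,
\end{equation}
where $e_G(X,Y)$ is the number of edges between $X$ and $Y$. A binomial random bipartite graph of the given density has both properties with high probability, by the Chernoff bound and a union bound. We fix such graphs and use the same ones in every module, so all error terms are uniform. Each block is adjacent to a bounded number of blocks. For large $k$, the degrees of the resulting graph $G$ lie between $k$ and $(1+\eps+o(1))k$.

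{\em Three likely events:}
We show that each of the following events fails with probability at most $\exp(-\Omega(k^2))$.

\smallskip
\textit{(E1) In some module, every seed vertex retains fewer than $\alpha k$ of its forward edges.} Here an edge at a seed vertex is \textit{forward} unless it leads to an earlier seed type.

A vertex of type $i$ has $(1+\eps-\beta_i+o(1))k$ forward edges. Set aside $\lceil(1-\beta_i)k\rceil$ of them, so that at most $2\eps k$ others remain. By Stirling's formula, the probability that at most $(\alpha_0+\eps)k$ of the edges set aside are retained is at least $\exp(-(f_{\alpha_0}(1-\beta_i)+o(1))k)$. In that case at most $(\alpha_0+3\eps)k<\alpha k$ forward edges are retained. The forward edges of different vertices form disjoint sets. So the modules have the required property independently, each with probability at least $\exp(-(A+o(1))\Lambda k^2)$. The claim follows from the choice of $N$.

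\smallskip
\textit{(E2) For every chain block $V_t$, every $X\subset V_t$, and every subset $Y$ of the union of the blocks adjacent to $V_t$, at most $p\,e_G(X,Y)+\eps^2k|V_t|$ edges between $X$ and $Y$ are retained.}

Since $e_G(X,Y)\le2k|V_t|$, Hoeffding's inequality bounds the failure probability for one choice of $t,X,Y$ by
\[
\exp(-\eps^4k|V_t|)=\exp(-(2\eps^5+o(1))\Lambda k^2).
\]
There are $N\ee^{O(k)}$ choices, and $A+\zeta\le\eps^5$.

\smallskip
\textit{(E3) No module contains a non-empty set $P$ of seed types and sets $X_i\subset V_i$, $i\in P$, such that each $X_i$ has size greater than $\eps|V_i|$ and sends at least $(\alpha_0+\eps)k|X_i|$ retained edges to $\bigcup_{j\in P}X_j$.}

Fix the module, the sets $X_i$, and values $n_{ij}$ for the numbers of retained edges between $X_i$ and $X_j$ that satisfy these inequalities. Put $x_i:=|X_i|/|V_i|$ for $i\in P$ and $x_i:=0$ otherwise. Put $u_{ij}:=\max\{p,n_{ij}/e_G(X_i,X_j)\}$ if $i,j\in P$ and $e_{ij}>0$, and $u_{ij}:=p$ otherwise. By \eqref{eq:quasi} and $x_i>\eps$,
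\[
\sum_je_{ij}x_ju_{ij}\ge(\alpha_0+\eps-o(1))m_i\qquad(i\in P).
\]
So for large $k$, the pair $(x,u)$ is an $\alpha_0$-blockage of $\kappa$, and its cost is at least $A+2\zeta$. By the Chernoff bound and \eqref{eq:quasi}, the values $n_{ij}$ occur with probability at most
\[
\exp\Big(-\sum_{i<j}e_G(X_i,X_j)I(u_{ij})\Big)\le\exp\big(-(A+2\zeta-o(1))\Lambda k^2\big).
\]
There are $N\ee^{O(k)}$ choices of the data, which proves the claim.

\begin{proof}[Proof of Proposition~\ref{prop:host}]
Assume (E1)--(E3). Let $K$ be a set in which every vertex has at least $\alpha k$ neighbours in $G_p[K]$. We show that $K=\emptyset$. Put $x_t:=|K\cap V_t|/|V_t|$, and call the type $t$ \textit{small} if $x_t\le\eps$.

We first show that a chain type $t$ is small if all types on one of its sides are small. In that case $\sum_{t'}d(t,t')x_{t'}\le\eps/2+1/2+\eps$. By (E2) and \eqref{eq:quasi},
\[
\alpha x_t\le px_t(1/2+2\eps)+\eps^2+o(1).
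\]
If $x_t>\eps$, this gives $\alpha\le p/2+3\eps+o(1)$, which contradicts $\alpha>p/2+10\eps$.

In the module given by (E1), the set $K$ contains no seed vertex. Indeed, a vertex of the earliest seed type meeting $K$ would have fewer than $\alpha k$ neighbours in $G_p[K]$. So $z_1,z_2,\dots,z_r$ are small in this module. Then $z_r,z_{r-1},\dots,z_1$ are small in the next module, and so on around the cycle. Thus all chain types are small.

Now let $P$ be the set of seed types of some module that are not small. For $i\in P$, \eqref{eq:quasi} shows that $G$ has at most $2\eps k|K\cap V_i|$ edges from $K\cap V_i$ to vertices of $K$ of small type. Hence $K\cap V_i$ sends at least $(\alpha-2\eps)k|K\cap V_i|$ retained edges to $\bigcup_{j\in P}(K\cap V_j)$. By (E3), $P$ is empty. Thus all types are small.

It remains to remove what is left. For every type $t$, \eqref{eq:quasi} now gives $\alpha x_t\le\eps(1+\eps)x_t+o(1)$. Since $\alpha>10\eps$, we obtain $x_t=o(1)$ uniformly in $t$. The neighbours of a vertex lie in a bounded number of blocks, each of size $O(k)$. So every vertex has $o(k)$ neighbours in $K$, and $K$ is empty for large $k$.
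\end{proof}

\section{Proofs of auxiliary results}\label{sec:aux}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Let $U:=\supp x$. Form a random set $X\subset U$ by including each $v$ independently with probability $x_v$. Independently, let $\xi_{vw}$, $vw\in E(H)$, be independent Bernoulli variables with means $u_{vw}$. Define a random subgraph $H'$ of $H$ as follows. An edge $vw$ inside $X$ is kept if $\xi_{vw}=1$, and every other edge is kept independently with probability $p$. Let $\mathbf Q$ be the law of $H'$ and $\mathbf P$ that of $H_p$. By convexity of relative entropy,
\[
D(\mathbf Q\,\|\,\mathbf P)\le\Gamma:=\sum_{vw\in E(H)}x_vx_wI(u_{vw})\le Cks\log(1/p).
\]

Call $v\in U$ \textit{bad} if fewer than $\alpha k$ of its neighbours $w$ satisfy $w\in X$ and $\xi_{vw}=1$. The number of such neighbours is a sum of independent indicators with mean at least $\alpha_1k$. So $v$ is bad with probability at most $\ee^{-2c_0k}$, for a constant $c_0>0$. By Markov's inequality, with probability $1-o(1)$ there are at most $\ee^{-c_0k}s$ bad vertices.

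Every vertex of $U$ has at least $\alpha_1k$ neighbours in $U$. For each bad vertex choose $\lceil\alpha k\rceil$ of them, and let $Y$ consist of the bad vertices and the chosen neighbours. Every vertex of $Y$ has at least $\alpha k$ neighbours in $X\cup Y$ in the graph $H$. Every vertex of $X\setminus Y$ has at least $\alpha k$ neighbours in $X$ in the graph $H'$. Moreover $X\cup Y\neq\emptyset$, since all of $U$ is bad if $X=\emptyset$. Hence adding at most $\lceil\alpha k\rceil|Y|$ edges of $H$ to $H'$ creates an $\alpha k$-core.

Put $\rho:=\lceil\alpha k\rceil(\lceil\alpha k\rceil+1)\ee^{-c_0k}s=o(ks)$. Let $\mathcal A$ be the set of spanning subgraphs of $H$ to which one can add at most $\rho$ edges of $H$ and obtain an $\alpha k$-core. We have shown that $\mathbf Q(\mathcal A)=1-o(1)$. The data processing inequality gives
\[
\mathbf Q(\mathcal A)\log\frac1{\mathbf P(\mathcal A)}\le D(\mathbf Q\,\|\,\mathbf P)+\log2,
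\]
and so $\mathbf P(\mathcal A)\ge\exp(-\Gamma-o(ks))$. Finally, for a fixed set $E'\subset E(H)$,
\begin{align*}
\Pb(H_p\cup E'\text{ has an $\alpha k$-core})&=\Pb(H_p\text{ has an $\alpha k$-core}\mid E'\subset H_p)\\
&\le p^{-|E'|}\,\Pb(H_p\text{ has an $\alpha k$-core}).
\end{align*}
There are $\exp(o(ks))$ sets $E'$ with $|E'|\le\rho$. Summing over them gives $\mathbf P(\mathcal A)\le\exp(o(ks))\,\Pb(H_p\text{ has an $\alpha k$-core})$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
An acyclic orientation is determined by its out-degrees, as one sees by repeatedly deleting a sink. So $G[S]$ has at most $\prod_{v\in S}(\deg_{G[S]}v+1)$ acyclic orientations. Part 1 follows from \eqref{eq:sparse} and the inequality of arithmetic and geometric means.

Let $(S,\omega)$ be a witness with $|S|=s$. Every $v\in S$ has $F_v\ge1-s/k$, and some $v$ has $f_\alpha(F_v)<\delta<f_\alpha(1)$. Part 2 follows from the continuity and monotonicity of $f_\alpha$.

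For $y\ge1$ we have $f_\alpha(y)\ge yf_\alpha(1)$. Hence $F_v\le1+f_\alpha(F_v)/f_\alpha(1)$, and $\sum_{v\in S}F_v\le2s$. The in-degrees in $S$ sum to the number of edges of $G[S]$, so
\[
\sum_{v\in S}\deg_Gv\le(C+2)ks.
\]
Explore $S$ by breadth-first search from a given vertex of $S$, scanning the neighbours of each vertex in a fixed order. Record $1$ when a new vertex of $S$ is found and $0$ otherwise. The record, padded with zeros to length $\lfloor(C+2)ks\rfloor$, contains $s-1$ ones and determines $S$. There are at most $(\ee(C+2)k)^s$ such records, which proves part 3.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
Let $(S,\omega)$ be a witness with $|S|=s$. We define a kernel $\kappa$ whose types are the vertices of $S$, ordered so that all edges of $\omega$ point forwards. Let $kb_v$ be the in-degree of $v$, so that $b_v+F_v\ge1$. Choose $\theta_v\in[0,1]$ with $\theta_vb_v=\max\{1-F_v,0\}$. Put
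\[
m_v:=\max\{1,F_v\},\qquad e_{wv}:=\theta_v/k\quad\text{for each edge $w\to v$ of $\omega$},
\]
and let all other edge masses be zero. The back-degree of $v$ is $\max\{1-F_v,0\}$. Its degree towards later types is at most $F_v/m_v=\min\{1,F_v\}$. So $\kappa$ is a kernel. Since $f_\alpha(y)/y$ is non-decreasing in $y$,
\[
A_{\alpha_2}(\kappa)\le A_\alpha(\kappa)=\sum_vm_vf_\alpha(\min\{1,F_v\})\le\cost(S,\omega)<\delta s\le\delta|\kappa|.
\]
By \eqref{eq:nonatt}, $\kappa$ has an $\alpha_2$-blockage $(x,u)$ of cost less than $\delta s$.

Let $\lambda:=\alpha_1/\alpha_2=1-3\eta$. For each edge $w\to v$ put $u'_{wv}:=p+\lambda\theta_v(u_{wv}-p)\in[p,1]$. Then $u'_{wv}\ge\lambda ke_{wv}u_{wv}$. Since $I$ is convex and $I(p)=0$, we also have $I(u'_{wv})\le\lambda ke_{wv}I(u_{wv})$. Consequently, for $x_v>0$,
\[
\sum_{w\sim v}x_wu'_{vw}\ge\lambda k\alpha_2m_v\ge\alpha_1k,\qquad\text{and}\qquad\sum_{vw\in E(G[S])}x_vx_wI(u'_{vw})<(1-3\eta)\delta ks.
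\]
The result follows from Lemma~\ref{lem:round} applied to $G[S]$, $x$ and $u'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:flux}]
Write $y_i:=\deg_i(x)\in[d,1]$ for $i\in\supp x$. For $i,j\in\supp x$ put $u_{ij}:=\max\{p,\alpha/y_i,\alpha/y_j\}\le1$, and put $u_{ij}:=p$ otherwise. Then $(x,u)$ is an $\alpha$-blockage. On the support we have $I(u_{ij})\le g_\alpha(y_i)/y_i+g_\alpha(y_j)/y_j$, so the cost is at most $\sum_im_ix_ig_\alpha(y_i)$. Since $g_\alpha$ is convex and $g_\alpha(1)=0$, we have $g_\alpha(y)\le(1-y)g_\alpha(d)/(1-d)$ for $y\in[d,1]$. Summing over $i$ gives the result.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:layer}]
Write $v:=u_{J-1,J}$. The blockage condition at $J$ reads $\beta_Jx_{J-1}v\ge\alpha$. Hence $\beta_J\ge\alpha$ and $x_{J-1}v\ge a$. In particular $x_{J-1}\ge a$ and $v\ge a$.

We claim that $x_{J-1}I(v)/v\ge h$. The left side is at least $aI(v)/v^2\ge aI(a)$. If $p=1/2$, then convexity gives $2I(v)\le(2v-1)I'(v)\le vI'(v)$ on $[1/2,1)$. So $I(v)/v^2$ is non-decreasing there, and the left side is at least $I(a)/a$. This proves the claim.

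Put $y:=(1-\beta_{J-1})x_Jv$, $b:=\beta_{J-1}x_{J-2}$ and $v':=u_{J-2,J-1}$, with $b=0$ and $v'=p$ if $J-1$ is the first type. The blockage condition at $J-1$ is $y+bv'\ge\alpha$. The edges at type $J-1$ contribute
\[
m_{J-1}x_{J-1}\big(yI(v)/v+bI(v')\big)\ge m_{J-1}\big(hy+abI(v')\big)
\]
to the cost. By Pinsker's inequality, $aI(v')\ge2a(v'-p)^2\ge h(v'-p)-h^2/(8a)$. Therefore the cost is at least
\[
m_{J-1}h\Big(y+bv'-b\Big(p+\frac h{8a}\Big)\Big).
\]
Since $y+bv'\ge\alpha$ and $b\le\beta_{J-1}$, this is at least \eqref{eq:layer}.
\end{proof}

\end{document}
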